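# MacMahon's Conjecture by Induction on the Height of the Box

Claude

*Autonomous unpublished manuscript*

**Abstract.** Macdonald derived MacMahon's generating function for symmetric plane partitions from a determinant formula for the sum of the Schur functions indexed by the partitions in a rectangle. We give a short proof of that formula from the definition of the Schur function. The sum is palindromic in each variable, so only the monomials with small exponents have to be compared, and their coefficients do not change when the rectangle gains a column.

---

A **symmetric plane partition** in an $n\times n\times m$ box is a symmetric $n\times n$ matrix with entries in $\{0,1,\ldots,m\}$ whose rows and columns are weakly decreasing. Its **size** is the sum of its entries. MacMahon [6] conjectured, and Andrews [1] and Macdonald [5] proved, that the generating function for these matrices by size is
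$$
\prod_{i=1}^n \frac{1-q^{m+2i-1}}{1-q^{2i-1}} \prod_{1 \leq i < j \leq n}\frac{1-q^{2(m+i+j-1)}}{1-q^{2(i+j-1)}}.
$$

Macdonald's argument has three steps, of which the first and the last are routine. The first, which amounts to reading the matrix one diagonal at a time, identifies the generating function with the sum of Schur functions
$$
\sum_{\lambda\subseteq\{m^n\}} s_\lambda(q,q^3,\ldots,q^{2n-1}).
$$
Here $\lambda\subseteq\{m^n\}$ means that $\lambda$ is a sequence of integers with $m\geq\lambda_1\geq\cdots\geq\lambda_n\geq0$. The difficulty lies in the second step [5, I.5, Example 16], which is the subject of this note.

**Theorem.** *If $n\geq1$ and $m\geq0$ are integers, then*
$$
\sum_{\lambda\subseteq \{m^n\}} s_{\lambda}(x_1,\ldots,x_n) =
\frac{\det(x_i^{j-1}-x_i^{m+2n-j})}{\det(x_i^{j-1}-x_i^{2n-j})}, \tag{1}
$$
*where both determinants are of order $n$.*

The last step sets $x_i=q^{2i-1}$ and factors the two determinants by the Weyl denominator formula for $B_n$. The choice $x_i=q^i$ leads in the same way to Gordon's identity, also known as the Bender–Knuth conjecture. Both deductions can be found in [5, I.5].

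Macdonald obtained (1) from an identity for Hall–Littlewood polynomials, which he proved by partial fractions. Other approaches use representations of Lie algebras (Proctor [8]), Pfaffians (Stembridge [10], Okada [7]), or Koornwinder polynomials (Rains and Warnaar [9]). The proof closest in aim to ours is Bressoud's [3], an elementary induction on $n$. It uses the Weyl denominator formula and an auxiliary polynomial identity, each with its own induction, to rearrange a sum over permutations and subsets.

We keep $n$ fixed and use induction on $m$. The inductive step is one line of congruences followed by a symmetry argument. Neither determinant in (1) has to be evaluated, and we need neither the denominator formula for $B_n$ nor Littlewood's formula for the unbounded sum.

The symmetry itself is not new. It is a visible consequence of (1), and our direct proof of it is the Bender–Knuth involution [2], in the form given by Kirillov and Berenstein [4], applied to the shape of a tableau. The idea of multiplying an invariant polynomial by an alternating one and then inspecting a single chamber goes back to Weyl. Stembridge [11] combined it with the Bender–Knuth involutions to prove the Littlewood–Richardson rule. What we have not seen elsewhere is that this symmetry, together with the congruence (5) below, is enough to prove (1).

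## Proof of the theorem

Let $\Delta=\prod_{1\leq i<j\leq n}(x_i-x_j)$. The Schur function is the symmetric polynomial defined by
$$
\Delta\, s_\lambda(x_1,\ldots,x_n)=\det(x_i^{\lambda_j+n-j}). \tag{2}
$$
It satisfies the familiar branching rule
$$
s_\lambda(x_1,\ldots,x_n)=\sum_{\mu}s_\mu(x_1,\ldots,x_{n-1})\,x_n^{|\lambda|-|\mu|}, \tag{3}
$$
where $|\lambda|$ is the sum of the parts of $\lambda$, and $\mu$ runs over the integer sequences with $\lambda_1\geq\mu_1\geq\lambda_2\geq\cdots\geq\mu_{n-1}\geq\lambda_n$. For $n=1$, $\mu$ is empty and $s_\mu=1$.

In the language of tableaux, (3) just removes the entries equal to $n$. For completeness, we recall how it follows from (2). By homogeneity we may set $x_n=1$. Subtract column $j+1$ from column $j$ for $j=1,\ldots,n-1$ in turn, so that the last row becomes $(0,\ldots,0,1)$. In the remaining minor, divide row $i$ by the factor $x_i-1$ of $\Delta$. The $(i,j)$ entry becomes $\sum_{\mu_j=\lambda_{j+1}}^{\lambda_j}x_i^{\mu_j+n-1-j}$, and linearity in the columns gives (3).

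Now put
$$
F_m=\sum_{\lambda\subseteq\{m^n\}}s_\lambda(x_1,\ldots,x_n),
\qquad
D_m=\det(x_i^{j-1}-x_i^{m+2n-j}).
$$
The terms of lowest degree in $D_0$ form the Vandermonde determinant $\det(x_i^{j-1})$, so $D_0\neq0$. The theorem therefore says that $D_0F_m=D_m$.

**Lemma.** *The polynomial $F_m$ is palindromic in each variable: for $1\leq i\leq n$,*
$$
x_i^m\,F_m(x_1,\ldots,x_i^{-1},\ldots,x_n)=F_m(x_1,\ldots,x_n). \tag{4}
$$

**Proof.** Since $F_m$ is symmetric, we may take $i=n$. Apply (3) to each term of $F_m$, fix $\mu$, and set $\mu_0=m$ and $\mu_n=0$. The parts of $\lambda$ then range independently over the intervals $\mu_j\leq\lambda_j\leq\mu_{j-1}$, so
$$
F_m=\sum_{\mu\subseteq\{m^{n-1}\}}s_\mu(x_1,\ldots,x_{n-1})\prod_{j=1}^n\left(1+x_n+\cdots+x_n^{\mu_{j-1}-\mu_j}\right).
$$
Each factor of the product is palindromic in $x_n$, and the degrees of the factors add up to $\mu_0-\mu_n=m$. $\square$

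We prove that $D_0F_m=D_m$ by induction on $m$. The case $m=0$ holds because $F_0=1$. Let $m\geq1$, assume that $D_0F_{m-1}=D_{m-1}$, and set
$$
E=D_0F_m-D_m.
$$
Call a monomial **small** if each of its exponents is less than $m+n-1$.

*First, $E$ contains no small monomial.* Write $\equiv$ for congruence modulo the ideal of $\mathbb{Q}[x_1,\ldots,x_n]$ generated by $x_1^{m+n-1},\ldots,x_n^{m+n-1}$. This ideal is spanned by the monomials that are not small.

The difference $F_m-F_{m-1}$ is the sum of the $s_\lambda$ with $\lambda_1=m$. For such $\lambda$, the first column of the determinant in (2) has entries $x_i^{m+n-1}$, so $\Delta s_\lambda\equiv0$. The polynomial $D_0$ vanishes whenever two variables are equal, so it is a multiple of $\Delta$, and $D_0s_\lambda\equiv0$ as well. Hence
$$
D_0F_m\;\equiv\;D_0F_{m-1}\;=\;D_{m-1}\;\equiv\;\det(x_i^{j-1})\;\equiv\;D_m, \tag{5}
$$
where the last two congruences hold because $m-1+2n-j\geq m+n-1$ for $j\leq n$. Thus $E\equiv0$.

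*Second, if $E\neq0$, then $E$ contains a small monomial.* Let $N=m+2n-1$. Replacing $x_i$ by $x_i^{-1}$ in $D_m$ and multiplying row $i$ by $x_i^N$ only changes the sign of that row. The same is true of $D_0$, with the multiplier $x_i^{2n-1}$. Together with the lemma, this gives
$$
x_i^{N}\,E(x_1,\ldots,x_i^{-1},\ldots,x_n)=-E(x_1,\ldots,x_n),\qquad 1\leq i\leq n.
$$
In other words, the coefficient of $x_1^{a_1}\cdots x_n^{a_n}$ in $E$ changes sign when any one exponent $a_i$ is replaced by $N-a_i$. In particular, it is zero if some $a_i$ equals $N/2$.

Take a monomial with nonzero coefficient in $E$, and make this replacement for each exponent greater than $N/2$. The resulting monomial also has nonzero coefficient, and it is small, because each of its exponents is less than
$$
\frac N2=n+\frac{m-1}{2}\leq m+n-1.
$$

The two statements force $E=0$, which completes the induction and proves the theorem. $\square$
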